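\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\UE}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\opt}{\mathrm{opt}}

\title{A Dice Enterprise at the Information Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
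A die with $m+1$ faces has unknown probabilities $p$, and we want an exact draw from a \emph{ladder} $\pi(p)$, a distribution whose weights are monomials of degree $d$ in $p$. Morina, {\L}atuszy\'nski, Nayar and Wendland sample ladders by coupling from the past. Their general bound on the expected number of rolls is exponential in $d$. Any exact algorithm needs on average at least $K(p)=\sup_q \KL(\pi(p)\|\pi(q))/\KL(p\|q)$ rolls. For every ladder we construct one algorithm that uses $O(\sqrt m\,K(p))$ rolls on average, simultaneously for all $p$ and with an absolute implied constant. For a coin it is therefore optimal at every bias, up to an absolute constant. The same algorithm uses $O(d^2/\min_ip_i)$ rolls, whatever the coefficients and the number of faces. Both bounds are sharp. We also show that in general no algorithm is within a factor $o(\sqrt{m/\log m})$ of the best possible cost at every $p$.
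\end{abstract}

\section{Introduction}

Von Neumann \cite{vN} observed that a coin of unknown bias $p$ is enough to toss a fair one. Keane and O'Brien \cite{KO} determined for which functions $f$ an $f(p)$-coin can be obtained in this way, and called such a procedure a Bernoulli factory. Later work related the speed of a factory to the smoothness of $f$ \cite{NP}, described what finite automata can simulate \cite{MP}, and settled the existence question for dice and for several coins \cite{Morina,PS}. In applications a single toss may be a run of an expensive simulation, so the natural cost is the number $N$ of tosses or rolls.

Morina, {\L}atuszy\'nski, Nayar and Wendland \cite{MLNW} proposed a general method for rational targets, the \emph{Dice Enterprise}. They refine $f$ into a ladder $\pi_x(p)\propto R_xp^x$ of some degree $d$, and sample the ladder by coupling from the past. If the ladder contains the monomial $p_b^d$, they prove
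\[
\E_p[N]\le \frac{(ap_b)^{-2d}-1}{1-ap_b},
\]
where $a\in(0,1]$ depends on the coefficients \cite[Proposition 3.10]{MLNW}. They have a better bound for log-concave ladders driven by a coin, and they leave open sharper upper bounds and information-theoretic lower bounds.

The other general method for ladders is the Bernoulli race \cite{DHKN,NPS}, whose cost can also be exponential in $d$. Matching upper and lower bounds are known for particular targets, such as linear functions \cite{Huber} and certain power series \cite{Mendo}. Closest to our aim, Yan et al.\ \cite{Yan} treat the ladder $\pi_i\propto p_i^d$ and attain the optimal cost at every $p$ up to a factor depending on $d$. Their factor is free of $m$, so their result is not contained in ours. Paes Leme and Niazadeh \cite{PN} obtain polynomial cost for combinatorial factories, where the mean of the output is prescribed but its law is not. Taylor \cite{Taylor} relates uniform tail bounds for $N$ to polynomial approximation of $f$.

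We determine the cost of every ladder at every $p$, up to a factor that depends only on the number of faces. A classical argument shows that every exact algorithm satisfies
\[
\E_p[N]\ \ge\ K_\pi(p):=\sup_{q\ne p}\frac{\KL(\pi(p)\,\|\,\pi(q))}{\KL(p\,\|\,q)} .
\]
Theorem \ref{thm:main} gives an algorithm with
\[
\E_p[N]\ \le\ C\min\Big\{\sqrt m\,K_\pi(p),\ \frac{d^2}{\min_i p_i}\Big\}\qquad\text{for all }p,
\]
where $C$ is an absolute constant. The ladder need not be connected or log-concave, and its denominator may vanish on the boundary of the simplex. Neither term of the minimum can be improved by more than a constant.

We use no Markov chain. The die is rolled a Poisson number of times, and we try to write the vector of counts as $X+W$, with $X\sim\pi(p)$ and $W$ independent of $X$. This amounts to packing translates of the coefficients $(R_x)$ under the Poisson weights, a problem in which $p$ does not appear. We give an explicit packing and check it with the inequality between arithmetic and geometric means. Its efficiency is then controlled one face at a time.

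Section \ref{sec:prelim} fixes notation and states the lower bound. Section \ref{sec:main} contains the main theorem, the construction and two consequences. Section \ref{sec:examples} gives the examples showing sharpness. Standard inequalities are listed in Appendix \ref{app:background}, and the proofs are in Appendix \ref{app:proofs}.

\section{Notation and preliminaries}\label{sec:prelim}

Let $\Delta^m=\{p\in(0,1)^{m+1}:\sum_{i=0}^mp_i=1\}$, $m\geq 1$, and let $\N=\{0,1,\dots\}$. For $x\in\N^{m+1}$ write $|x|=\sum_ix_i$, $x!=\prod_ix_i!$ and $p^x=\prod_ip_i^{x_i}$. Vectors are compared coordinatewise. Put $\psi(u)=e^u-1-u$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. Constants in $O(\cdot)$ are absolute too.

\begin{defi}[Enterprise]
An \emph{enterprise} for $f:\Delta^m\to\Delta^v$ is an algorithm that uses independent rolls of a $p$-die and auxiliary randomness and, for every $p\in\Delta^m$, stops almost surely with an output of law $f(p)$. The number of rolls is denoted by $N$. Following Fill \cite{Fill}, the enterprise is \emph{interruptible} if its output is independent of $N$ for every $p$.
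\end{defi}

Let $\opt_f(p)$ be the infimum of $\E_p[N]$ over all enterprises for $f$, and let $\opt^{\rm int}_f(p)$ be the infimum over the interruptible ones. The competitors may be tuned to the point $p$, but they must be exact everywhere.

\subsection{Ladders}

\begin{defi}[Ladder]
A \emph{ladder} of degree $d$ is a map $\pi:\Delta^m\to\Delta^k$ with $\pi_j(p)=R_jp^{n_j}/Z(p)$, where $R_j>0$, $n_j\in\N^{m+1}$, $|n_j|=d$ and $Z(p)=\sum_jR_jp^{n_j}$. A function $f$ is an \emph{aggregation} of $\pi$ if its coordinates are the sums of the $\pi_j$ over the blocks of a fixed partition.
\end{defi}

This is the notion of \cite{MLNW}, except that $Z$ may vanish on the boundary of the simplex. States with equal exponents can be merged, and separated again afterwards with known probabilities. A common monomial factor can be cancelled. Neither operation changes the sampling problem or $K_\pi$. So we work with non-constant ladders in \emph{reduced form}:
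\[
\pi_x(p)=\frac{R_xp^x}{Z(p)},\quad x\in\X\subset\N^{m+1},\quad |x|=d,\qquad \min_{x\in\X}x_i=0\ \text{ for all } i.
\]
Put $d_i=\max_{x\in\X}x_i$ and $\mathbf d=(d_0,\dots,d_m)$.

For $m=1$ every rational $f$ is an aggregation of a ladder \cite[Theorem 3.1]{MLNW}. For $m\ge2$ this follows from P\'olya's theorem when $f$ is proportional to a vector of polynomials that are positive on the closed simplex. Paes Leme and Schneider \cite{PSnote} showed that it can fail otherwise.

\subsection{The information bound}

The next inequality is a form of Wald's bound for sequential tests \cite{Wald}. Its local version, the Cram\'er--Rao bound, was applied to Bernoulli factories in \cite{Mendo}.

\begin{prop}\label{prop:lower}
Every enterprise for $\pi$ satisfies $\E_p[N]\ge K_\pi(p)$ for all $p\in\Delta^m$.
\end{prop}

A ladder is an exponential family, so $K_\pi(p)$ is also a concentration constant of the single distribution $\pi(p)$.

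\begin{lemma}\label{lem:laplace}
Let $X\sim\pi(p)$, $\mu=\E X$ and $K=K_\pi(p)$. Then $K\ge1$, $\mu_i\le Kp_i$ for all $i$, and
\begin{equation}\label{eq:laplace}
\log\E e^{u\cdot(X-\mu)}\le K\sum_{i=0}^mp_i\psi(u_i),\qquad u\in\R^{m+1}.
\end{equation}
\end{lemma}

\section{A dice enterprise of near-optimal cost}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\pi:\Delta^m\to\Delta^k$ be a non-constant ladder and put
\[
\tau(p)=\min\Big\{\sqrt m\,K_\pi(p),\ d\max_i\frac{d_i}{p_i}\Big\}.
\]
There is an explicit interruptible enterprise for $\pi$ such that
\[
\E_p[N]\le C\,\tau(p)\le C\sqrt m\ \opt_\pi(p)\qquad\text{for all }p\in\Delta^m .
\]
Moreover $\E_p[N^\ell]\le C_\ell\,\tau(p)^\ell$ for every $\ell\ge1$, where $C_\ell$ depends only on $\ell$. The tails of $N$ are exponential, uniformly on every set where $\tau$ is bounded.
\end{thm}

In particular, for a coin no exact algorithm for $\pi$ beats this one by more than an absolute constant, at any bias. This includes coupling from the past on any augmentation of the ladder. If the monomials are square-free, so that the states are $d$-element sets of faces, the cost is $O(d/\min_ip_i)$.

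\subsection{From packings to exact samples}

An \emph{attempt} for $f$ is a procedure that rolls the die $N'$ times and then either fails or returns an output. We require that for every $p$, given success and given $N'$, the output has law $f(p)$. The attempt has \emph{size} $t$ if $\E_p[2^{N'}]\le e^t$ for all $p$.

\begin{defi}[Packing]
Let $t>0$ and $g(s)=t^{|s|}/s!$. A \emph{packing of size $t$} is a function $Q:\N^{m+1}\to[0,\infty)$ such that
\[
\sum_{x\in\X,\ x\le s}R_x\,Q(s-x)\le g(s)\qquad\text{for all }s\in\N^{m+1}.
\]
\end{defi}

\begin{algorithm}[ht]
\caption{The attempt defined by a packing $Q$ of size $t$}\label{alg:attempt}
\begin{algorithmic}[1]
\State Roll the die $N'\sim\Poi(t)$ times, and let $S$ be the vector of counts.
\State Output each $x\in\X$ with $x\le S$ with probability $R_xQ(S-x)/g(S)$.
\State With the remaining probability, fail.
\end{algorithmic}
\end{algorithm}

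Since $\PP_p(S=s)=e^{-t}g(s)p^s$, Algorithm \ref{alg:attempt} satisfies
\[
\PP_p(\text{output }x,\ N'=n)=R_xp^x\cdot e^{-t}\sum_{|w|=n-d}Q(w)p^w .
\]
The second factor does not depend on $x$. So this is an attempt of size $t$ for $\pi$, and it succeeds with probability
\[
\gamma_Q(p)=e^{-t}Z(p)\sum_wQ(w)p^w .
\]
The right size depends on the unknown $p$, so we interleave all sizes.

\begin{lemma}\label{lem:schedule}
Suppose that an attempt of size $2^i$ for $f$ is given for each $i\in\N$. Suppose that for each $p$ there is $t_0=t_0(p)\ge1$ such that those with $2^i\ge t_0$ succeed with probability at least $1/8$. In stage $j=0,1,\dots$ run, for each $i\le j$,
\[
\Big\lceil 2^{j-i}\big/\big(1+\min\{i,j-i\}\big)^2\Big\rceil
\]
independent attempts of size $2^i$, and stop at the first success. This is an interruptible enterprise for $f$ with $\E_p[N^\ell]\le C_\ell t_0^\ell$. The tails of $N$ are exponential, uniformly where $t_0$ is bounded.
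\end{lemma}

\subsection{Construction of the packings}

The choice $Q=g/Z(p)$ would give $\gamma_Q(p)=1$, but it depends on $p$ and is not a packing. Our first packing replaces $p$ by a slightly inflated estimate.

\begin{prop}\label{prop:plugin}
The function $Q^\circ(w)=g(w)/Z\big((w+\mathbf d)/t\big)$ is a packing of size $t$. If $t\ge2d\max_i(d_i/p_i)$, then $\gamma_{Q^\circ}(p)\ge1/e$.
\end{prop}

The second packing sums over $r$ copies of the ladder. For a sufficiently small absolute constant $c_0$, put
\[
\alpha=c_0/\sqrt m,\qquad r_*=\big\lfloor\tfrac12\log(1/\alpha)\big\rfloor\ge4 .
\]
Let $4\le r\le r_*$. For $w\in\N$ and $y\in\N^r$, set
\[
n=\sum_jy_j,\qquad V=\frac1{r-1}\sum_{j<l}(y_j-y_l)^2,\qquad
\chi=\#\{j<l:\ y_j,y_l\ge1,\ y_j+y_l>w\},
\]
and
\begin{equation}\label{eq:Xi}
\Xi(w,y)=\begin{cases}
1,&n=0,\\[2pt]
(w+\alpha)/(w+1),&n=1,\\[2pt]
\exp\Big\{-\Big(1\wedge\dfrac V{w+1}\Big)+200\Big(1\wedge\dfrac{n+V}{w+1}\Big)^2+\chi\Big\},&n\ge2.
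\end{cases}
\end{equation}
For $w\in\N^{m+1}$ define
\begin{equation}\label{eq:Qr}
Q_r(w)=\bigg(\sum_{x^1,\dots,x^r\in\X}\ \prod_{j=1}^r\frac{R_{x^j}}{g(w+x^j)}\ \prod_{i=0}^m\Xi\big(w_i,(x^1_i,\dots,x^r_i)\big)\bigg)^{-1/r}.
\end{equation}

\begin{prop}\label{prop:replica}
The function $Q^*=\min\{\frac12Q_4,\ e^{(r_*-1)/40}Q_{r_*}\}$ is a packing of size $t$. If $t\ge K_\pi(p)/\alpha$, then $\gamma_{Q^*}(p)\ge1/4$.
\end{prop}

The terms of \eqref{eq:Xi} have the following roles. With $\Xi\equiv1$, formula \eqref{eq:Qr} would give a packing by the log-convexity of the factorial, but it could lose a factor $1+O(\alpha)$ at each face. The term in $-V$ recovers the surplus in that convexity, and the quadratic term pays for the error made in doing so. The loss becomes $1+O(\alpha^2)$ per face, which is where $\sqrt m$ comes from. The term $\chi$ and the use of two values of $r$ handle faces so rare that two states compete for the same roll.

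Theorem \ref{thm:main} follows by using the packings $(Q^\circ+Q^*)/2$ in Lemma \ref{lem:schedule}.

\subsection{Uniform cost and rational functions}

Let $X\sim\pi(p)$ and $\xi\sim p$. The Cram\'er--Rao bound for the ladder is
\[
J_\pi(p)=\sup_u\frac{\Var(u\cdot X)}{\Var(u_\xi)},
\]
where $u$ ranges over the non-constant vectors of $\R^{m+1}$. For a coin it equals $\Var(X_1)/(p_0p_1)$. This quantity governs the worst case over $p$.

\begin{cor}\label{cor:uniform}
Let $J^*=\sup_pJ_\pi(p)$. The infimum of $\sup_p\E_p[N]$ over all enterprises for $\pi$ lies between $J^*$ and $C\sqrt m\,J^*$. It is finite if and only if the reduced ladder contains all of $p_0^d,\dots,p_m^d$.
\end{cor}

The sufficiency of the last condition is due to \cite{MLNW}.

An aggregation $f$ may be cheaper than a given ladder that refines it. Among interruptible enterprises, which include the block simulations of \cite{MP}, we can still compare with the optimum for $f$ itself.

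\begin{cor}\label{cor:rational}
A non-constant $f:\Delta^m\to\Delta^v$ has an interruptible enterprise if and only if it is an aggregation of a ladder. In that case, with the infimum taken over all such ladders,
\[
\tfrac14\inf_\pi K_\pi(p)\le\opt^{\rm int}_f(p)\le C\sqrt m\,\inf_\pi K_\pi(p).
\]
Moreover, there is a single interruptible enterprise for $f$ with $\E_p[N]\le Cm\,\opt_f^{\rm int}(p)$ for all $p$.
\end{cor}

\section{Examples and sharpness}\label{sec:examples}

\begin{ex}[The bound $d^2/\min_ip_i$ is attained]
Fix $m$, $d$ and $p$. Let $i$ be a least likely face and let $j\ne i$. Take the ladder with the two monomials $p_i^d$ and $p_j^d$, with coefficients that make them equally likely at $p$. Letting $q\to p$ in the definition of $K_\pi$ gives
\[
K_\pi(p)\ge J_\pi(p)\ge\frac{\Var(X_i)}{p_i(1-p_i)}\ge\frac{d^2}{4p_i}.
\]
By Theorem \ref{thm:main}, the supremum of $\opt_\pi(p)$ over ladders of degree $d$ is therefore of order $d^2/\min_ip_i$, for every $m$, $d$ and $p$.
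\end{ex}

\begin{ex}[A multinomial with an extra state]\label{ex:atom}
Let $h=m+1$ be even, let $\bar p$ be the uniform distribution, and let $G(p)=\prod_i(hp_i)\le 1$. For $A>0$, let $\pi^A$ be the ladder with
\[
Z(p)=(p_0+\dots+p_m)^h+A\,G(p).
\]
Its states are the terms of the multinomial expansion, together with one further state $\star$ of weight $AG(p)$. Thus $\pi^A_\star=AG/(1+AG)$.
\end{ex}

Sampling $\pi^A$ forces the algorithm to test the die for uniformity. We exploit this with the random perturbations used by Paninski \cite{Paninski}.

\begin{thm}\label{thm:sharp}
For all sufficiently large odd $m$ the following hold.
\begin{enumerate}
\item[(i)] For $\pi=\pi^1$ we have $\opt_\pi(\bar p)\ge c\sqrt m\,K_\pi(\bar p)$.
\item[(ii)] For $\pi=\pi^{h/2}$, every enterprise has $\E_p[N]\ge c\sqrt{m/\log m}\ \opt_\pi(p)$ at some $p$.
\end{enumerate}
\end{thm}

By (i), the factor $\sqrt m$ in front of $K_\pi$ has the right order. By (ii), no better lower bound could make Theorem \ref{thm:main} optimal up to a constant independent of $m$, and neither could a better algorithm.

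\section{Conclusions}

The expected number of rolls needed for a ladder lies between $K_\pi(p)$ and $C\sqrt m\,K_\pi(p)$. One algorithm achieves the upper bound at all $p$, and the order $\sqrt m$ cannot be reduced. When the algorithm is compared with $\opt_\pi(p)$ instead of $K_\pi(p)$, the best possible factor lies between $c\sqrt{m/\log m}$ and $C\sqrt m$. We have not closed this logarithmic gap. For an aggregation $f$, our optimality statement concerns interruptible enterprises only.

We have counted rolls and not arithmetic. The packing $Q^\circ$ has small constants and needs at most one evaluation of $Z$ per state in each attempt. The packing $Q^*$ involves $|\X|^{r_*}$ terms and very large constants, and a practical substitute for it would be useful.

\appendix
\section{Background}\label{app:background}

We use the following standard facts.
\begin{enumerate}
\item[(A1)] If $W\sim\Poi(a)$, then $\E e^{u(W-a)}=e^{a\psi(u)}$, and the second and third central moments of $W$ equal $a$. Also $\psi(u)\le u^2$ for $|u|\le1$.
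\item[(A2)] $\KL(p\|q)\ge\frac12\|p-q\|_1^2$. If a law has density $L$ with respect to $\PP$, its total variation distance from $\PP$ is at most $\frac12(\E L^2-1)^{1/2}$.
\item[(A3)] Let $d_H(p,q)^2=\sum_i(\sqrt{p_i}-\sqrt{q_i})^2$. The laws of $n$ rolls under $p$ and $q$ are at total variation distance at most $\sqrt n\,d_H(p,q)$. The empirical distribution $\hat p$ of $n$ rolls satisfies $\E\, d_H(\hat p,p)^2\le\sum_i\Var(\hat p_i)/p_i=m/n$.
\item[(A4)] A sum of $h$ values drawn, with or without replacement, from a population in $[-1,1]$ exceeds its mean by $y\sqrt h$ or more with probability at most $e^{-y^2/2}$ \cite{Hoeffding}.
\end{enumerate}

\section{Proofs}\label{app:proofs}

\subsection{The lower bound, the schedule and the first packing}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Assume $\E_p[N]<\infty$. Consider the auxiliary randomness together with the rolls $\xi_1,\dots,\xi_N$. The log-likelihood ratio of this record under $p$ against $q$ is $\sum_{l\le N}\log(p_{\xi_l}/q_{\xi_l})$. By Wald's identity its mean is $\E_p[N]\,\KL(p\|q)$. The output is a function of the record, so this mean is at least $\KL(\pi(p)\|\pi(q))$.
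\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
For $q_i\propto p_ie^{u_i}$ we have
\begin{equation}\label{eq:KL}
\KL(\pi(p)\|\pi(q))=\log\E e^{u\cdot(X-\mu)},\qquad \KL(p\|q)=\log\sum_ip_ie^{u_i}-p\cdot u .
\end{equation}
Since $\log z\le z-1$, this gives \eqref{eq:laplace}. Now let only $u_i$ be non-zero, and divide both quantities in \eqref{eq:KL} by $|u_i|$. Letting $u_i\to-\infty$ gives $\mu_i\le Kp_i$, and letting $u_i\to+\infty$ gives $d_i-\mu_i\le K(1-p_i)$. Hence $K\ge\max_id_i\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:schedule}]
Condition on which attempt is the first to succeed, and on the numbers of rolls of all attempts up to that one. The output then has law $f(p)$. This gives exactness and interruptibility, provided the algorithm stops.

The sizes in stage $j$ add up to at most $(2+\pi^2/3)2^j$, so those in stages $0,\dots,j$ add up to at most $11\cdot2^j$. By Markov's inequality, these stages use more than $20\cdot2^j$ rolls with probability at most $e^{-2^j}$. Let $i_0$ be least with $2^{i_0}\ge t_0$. For $j\ge i_0$,
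\[
\PP_p(N>20\cdot2^j)\le e^{-2^j}+\exp\Big(-\frac{2^{j-i_0}}{8(1+\min\{i_0,j-i_0\})^2}\Big).
\]
Bounding the minimum by $j-i_0$ gives the moments. Bounding it by $i_0$ gives the exponential tails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plugin}]
If $x\le s$, then $g(s-x)/g(s)\le(s/t)^x$ and $s-x+\mathbf d\ge s$. Therefore $R_xQ^\circ(s-x)/g(s)\le R_x(s/t)^x/Z(s/t)$, and these numbers add up to at most one.

Let $W_i\sim\Poi(\lambda_i)$ be independent, where $\lambda_i=tp_i\ge2dd_i$. By Jensen's inequality,
\[
\frac1{\gamma_{Q^\circ}(p)}\le\frac{\E Z((W+\mathbf d)/t)}{Z(p)}=\sum_x\pi_x(p)\prod_i\E\Big(\frac{W_i+d_i}{\lambda_i}\Big)^{x_i}.
\]
By $z\le e^{z-1}$ and (A1), the $i$th factor is at most $\exp((x_id_i+x_i^2)/\lambda_i)\le e^{x_i/d}$. So the product is at most $e$.
\end{proof}

\subsection{The second packing is feasible}

From now on $4\le r\le r_*$, and $\alpha$ is smaller than a suitable absolute constant.

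\begin{lemma}\label{lem:cyclic}
Let $s\in\N$ and $y_0,\dots,y_r\in\{0,\dots,s\}$. Write $y_{-j}=(y_l)_{l\ne j}$, let $\omega$ be the number of pairs $j<l$ with $y_j+y_l>s$, and put
\[
\Gamma=\prod_{j=0}^r\Big[\Xi(s-y_j,y_{-j})\prod_{l\ne j}\frac{(s-y_j+y_l)!}{s!}\Big].
\]
If $\omega=0$ or $r=r_*$, then $\Gamma\ge e^{(r-1)\omega}$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial, so let $s\ge1$. The function $\eta(z)=\log(1+1/z)$ is convex. Hence for integers $0\le\delta\le s$,
\[
\log\frac{(s+\delta)!\,(s-\delta)!}{s!^2}=\sum_{u,u'=1}^\delta\eta(s+u-u')\ge\delta^2\eta(s).
\]
Put $w_j=s-y_j$, and let $n_j,V_j,\chi_j,\Xi_j$ be the quantities of \eqref{eq:Xi} at $(w_j,y_{-j})$. Since $\sum_jV_j=\sum_{j<l}(y_j-y_l)^2$, we obtain
\[
\log\Gamma\ge\sum_jb_j,\qquad b_j:=\log\Xi_j+\eta(s)V_j .
\]
If $n_j=0$, then $b_j=0$. If $n_j=1$, then $V_j=1$, and $b_j\ge\eta(s)-\eta(w_j)$ provided $w_j\ge1$. This settles the case $\sum_jy_j\le1$, where $\omega=0$ and $n_j=1$ forces $w_j=s$.

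Let $\sum_jy_j\ge2$. At most two indices have $n_j\le1$, because each of them carries at least half of the sum. Put
\[
H_j=n_j+V_j,\qquad H=\max_jH_j\ge 1,\qquad\theta=\Big(1\wedge\frac H{s+1}\Big)^2 .
\]
Every $y_j$ is at most $H$. Considering the cases $H\le(s+1)/2$ and $H>(s+1)/2$ separately, we get
\begin{equation}\label{eq:theta}
1\wedge\frac{2H^2}{(w_j+1)(s+1)}\le4\theta .
\end{equation}
There are three kinds of index with $n_j\ge1$.
\begin{itemize}
\item If $n_j=1$ and $w_j\ge1$, then $b_j\ge-\log\big(1+\frac{y_j}{w_j(s+1)}\big)\ge-4\theta$ by \eqref{eq:theta}.
\item If $n_j=1$ and $w_j=0$, then $b_j\ge-\log(1/\alpha)$. Here $y_j=s$ and some other $y_l$ equals $1$, so $\omega>0$.
\item If $n_j\ge2$, use $\eta(s)\ge1/(s+1)$ and
\[
\Big(1\wedge\frac{V_j}{w_j+1}\Big)-\frac{V_j}{s+1}\le1\wedge\frac{V_jy_j}{(w_j+1)(s+1)}\le4\theta .
\]
This gives $b_j\ge-4\theta+200\,\theta(H_j/H)^2+\chi_j$.
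\end{itemize}
For every $l$ we have $\sum_jV_j\ge(r-1)V_l$ and $\sum_jn_j\ge rn_l$. Thus $\sum_jH_j\ge(r-1)H$, and
\[
\sum_{j:\,n_j\ge2}\frac{H_j}H\ge r-3\ge\frac{r+1}5,\qquad\text{so}\qquad\sum_{j:\,n_j\ge2}\Big(\frac{H_j}H\Big)^2\ge\frac{r+1}{25}.
\]
A pair counted by $\omega$ is counted by $\chi_j$ for each of the other $r-1$ indices $j$, and these indices have $n_j\ge s+1\ge2$. Altogether,
\[
\log\Gamma\ge4(r+1)\theta+(r-1)\omega-2\log(1/\alpha)\,\I(\omega>0).
\]
This proves the claim when $\omega=0$. If $\omega>0$, then $\theta=1$, and $4(r_*+1)\ge2\log(1/\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:replica}, first assertion]
Fix $s$ such that $\X_s=\{x\in\X:x\le s\}$ is not empty. For $x\in\X_s$ put $a_x=R_xQ^*(s-x)/g(s)$, and let $\Sigma=\sum_xa_x$. We must show that $\Sigma\le1$.

Let $(r,A)$ be either $(4,\frac12)$ or $(r_*,e^{(r_*-1)/40})$, so that $Q^*\le AQ_r$. Keeping only the states of $\X_s$ in \eqref{eq:Qr}, we get
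\[
A^r\Sigma\ \ge\sum_{x^0\in\X_s}a_{x^0}\Big(\frac{Q^*(s-x^0)}{Q_r(s-x^0)}\Big)^r\ \ge\sum_{x^0,\dots,x^r\in\X_s}F_0\prod_{j=0}^r\frac{R_{x^j}}{g(s)},
\]
where
\[
F_j=Q^*(s-x^j)^{r+1}\prod_i\Xi\big(s_i-x_i^j,(x_i^l)_{l\ne j}\big)\prod_{l\ne j}\frac{(s-x^j+x^l)!}{s!}.
\]
By symmetry, $F_0$ may be replaced by the arithmetic mean of $F_0,\dots,F_r$, which is at least their geometric mean. Therefore
\begin{equation}\label{eq:amgm}
A^r\Sigma\ge\Sigma^{r+1}\,\E\prod_i\Gamma_i^{1/(r+1)} .
\end{equation}
Here $X^0,\dots,X^r$ are independent with law $(a_x/\Sigma)$, and $\Gamma_i$ is the quantity of Lemma \ref{lem:cyclic} for $s_i$ and $X_i^0,\dots,X_i^r$.

Say that $x$ and $x'$ \emph{conflict} if $x+x'\not\le s$, and let $\varrho$ be the probability that $X^0$ and $X^1$ conflict. If $\varrho\le1/20$, take $r=4$. With probability at least $1/2$ none of the ten pairs conflicts, and then every $\Gamma_i$ is at least $1$. So \eqref{eq:amgm} gives $\Sigma^4\le2A^4<1$.

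If $\varrho>1/20$, take $r=r_*$. By Lemma \ref{lem:cyclic}, $\sum_i\log\Gamma_i$ is at least $r-1$ times the number of conflicting pairs. By Jensen's inequality the expectation in \eqref{eq:amgm} is at least $\exp(r(r-1)\varrho/2)\ge A^r$. Again $\Sigma\le1$.
\end{proof}

\subsection{The second packing is efficient}

We first reduce to a single face. Fix $\lambda>0$, $\kappa=\alpha\lambda$ and $\mu\in[0,\kappa]$. Call a measure $\rho$ on $\N$ \emph{admissible} if
\[
\int e^{u(y-\mu)}\,\rho(dy)\le e^{\kappa\psi(u)}\qquad\text{for all }u\in\R .
\]
Its mass is at most one. For $F\ge0$, let $\UE F$ be the supremum of $\int F\,d\rho$ over admissible $\rho$. For a function of $y_1,\dots,y_r$, let $\UE^r$ be the result of applying $\UE$ in $y_r$, then in $y_{r-1}$, and so on. These functionals are monotone, positively homogeneous and countably subadditive, and $\UE^r1\le1$.

\begin{lemma}\label{lem:tensor}
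Let $X$ be a bounded random vector in $\N^{m+1}$ with $\log\E e^{u\cdot(X-\mu)}\le\sum_i\kappa_i\psi(u_i)$ for all $u$, and let $\UE_i$ correspond to $(\kappa_i,\mu_i)$. For independent copies $X^1,\dots,X^r$ and functions $\Theta_i:\N^r\to[0,\infty)$,
\[
\E\prod_i\Theta_i(X_i^1,\dots,X_i^r)\le\prod_i\UE_i^r\Theta_i .
\]
\end{lemma}

\begin{proof}
Since $X$ is bounded, we may assume that the $\Theta_i$ have finite support. It suffices to treat $r=1$ and then integrate $X^r,\dots,X^1$ in turn. Take $c_i>\UE_i\Theta_i$. We show by induction on $j$ that, for all $u$,
\[
\E\Big[\prod_{i<j}\frac{\Theta_i(X_i)}{c_i}\prod_{i\ge j}e^{u_i(X_i-\mu_i)-\kappa_i\psi(u_i)}\Big]\le1 .
\]
For $j=0$ this is the hypothesis. The statement for $j$ says that the law of $X_j$, weighted by all the factors with $i\ne j$, is admissible. Integrating $\Theta_j/c_j$ against this measure gives the statement for $j+1$. The case $j=m+1$ is the claim.
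\end{proof}

\begin{lemma}\label{lem:onedim}
Let $a=\lambda-\mu$ and $W\sim\Poi(a)$. For $y\in\N^r$ put
\[
\Theta(y)=\E\big[e^{F(W)}\,\Xi(W,y)\big],\qquad
F(w)=r\mu+rw\log\frac a\lambda+\sum_{j=1}^r\sum_{u=1}^{y_j}\log\frac{w+u}\lambda .
\]
Then $\UE^r\Theta\le1+C\varepsilon^2$, where $\varepsilon=r\alpha$.
\end{lemma}

\begin{proof}
Since $e^r\le\alpha^{-1/2}$, the number $e^r\varepsilon$ is as small as we wish. Note that $r\kappa=\varepsilon\lambda$. With $\bar y_j=y_j-\mu$, put
\[
T=\sum_j\bar y_j,\quad U=\sum_j\bar y_j^2,\quad B=U+T^2+r\kappa,\quad b=\frac B\lambda,\quad
M=\frac{r+1}{r-1}\cdot\frac{T^2-U}{2\lambda}.
\]
Then $|M|\le b$ and $V=(rU-T^2)/(r-1)\le2B$. Steps 1--3 prove the pointwise bounds
\begin{align}
\Theta&\le e^M(1+2n\alpha/\lambda)&&\text{if }n\le1,\label{eq:pw1}\\
\Theta&\le(1+M)_++Cb^2e^{Cb}\,\I(n\le\lambda/2)+Ce^{r(n-2)}(Cn/\lambda)^n&&\text{if }n\ge2.\label{eq:pw2}
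\end{align}
Steps 4--6 apply $\UE^r$ to them.

\medskip\noindent\emph{Step 1: $n\le1$.} Let $\beta=\mu/\lambda\le\alpha$. The generating function of $W$ gives
\[
\Theta(0)=\exp\big(\lambda[(1-\beta)^{r+1}-1+(r+1)\beta]\big)\le\exp\Big(\binom{r+1}2\lambda\beta^2\Big)=e^{M(0)} .
\]
If $n=1$, it gives $\Theta(y)=\Theta(0)\big((1-\beta)^{r+1}+\alpha/\lambda\big)$, while $M(y)=M(0)-(r+1)\beta$. Since $e^{(r+1)\beta}\le2$, this proves \eqref{eq:pw1}.

\medskip\noindent\emph{Step 2: $n\ge2$, and either $n>\lambda/2$ or $W<\lambda/2$.} We have $\chi\le\binom{n\wedge r}2\le1+r(n-2)$, so $\Xi\le Ce^{r(n-2)}$. Also
\[
e^{F(W)}\le e^{r\mu}\Big(\frac{W+n}\lambda\Big)^n\le\Big(\frac{20n}\lambda\Big)^ne^{r\mu+W/20}.
\]
If $n>\lambda/2$, then $\E e^{r\mu+W/20}\le e^\lambda\le e^{2n}$. For any $n$, we have $\PP(W<\lambda/2)\le2^{\lambda/2}e^{-a/2}\le e^{-\lambda/10}$, so $\E[e^{r\mu+W/20};W<\lambda/2]\le1$. In both cases the contribution to $\Theta$ is covered by the last term of \eqref{eq:pw2}.

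\medskip\noindent\emph{Step 3: $2\le n\le\lambda/2$ and $W\ge\lambda/2$.} Here $\chi=0$ and $\lambda\ge4$. From $2\le n\le T+r\kappa$ we get $B\ge1$ and $n\le2B$. Also $\sum_j|\bar y_j|\le n+r\kappa\le\lambda$. Hence $1/\lambda\le b\le3\lambda$.

Let $\ell(u)=\log((a+u)/\lambda)$. Then $\ell(y_j)=\log(1+\bar y_j/\lambda)$ and $\int_0^\mu\ell=-\mu-a\ell(0)$. By the trapezoidal rule,
\[
F(a)=\sum_j\Big[\int_\mu^{y_j}\ell+\frac{\ell(y_j)-\ell(0)}2\Big]+O\Big(\frac n{\lambda^2}\Big)
=\frac{U+n}{2\lambda}+O\Big(\frac{\sum_j|\bar y_j|^3+n(n+\mu)}{\lambda^2}\Big).
\]
The last error is $O(b\wedge b^2)$. Similarly,
\begin{align*}
F'(a)&=\sum_j\ell(y_j)+O(n/\lambda^2)=T/\lambda+O(b/\lambda),\\
F''(a)&=-n/\lambda^2+O\big(n(n+\mu)/\lambda^3\big)=-n/\lambda^2+O(b^2/\lambda).
\end{align*}
In particular $F(a)\le Cb$ and $|F'(a)|\le C\sqrt{b/\lambda}\le C$. The function $F$ is concave, so (A1) gives $\E e^{F(W)}\le e^{F(a)+a\psi(F'(a))}\le e^{Cb}$. Since $\Xi\le e^{200}$ here, this proves \eqref{eq:pw2} when $b>1$.

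Now let $b\le1$. For $w\ge\lambda/2$ we have $\log\Xi\le-V/(w+1)+Cb^2$. Put
\[
Y(w)=F(w)-\frac V{w+1},\qquad\Phi=e^Y,\qquad z=\frac{w-a}{\sqrt\lambda}.
\]
The function $Y$ is concave, and its first two derivatives at $a$ obey the same expansions as those of $F$. Moreover,
\[
Y(a)=\frac{U+n-2V}{2\lambda}+O(b^2),\qquad |Y^{(j)}(w)|\le\frac{Cb}{\lambda^{j-1}}\quad(j=2,3,4,\ \ w\ge\lambda/2).
\]
It follows that $\Phi(w)\le Ce^{C|z|}$ and $|Y'(w)|\le C\sqrt{b/\lambda}\,(1+|z|)$ for $w\ge\lambda/2$. Using $1/\lambda\le b$, we obtain
\begin{align*}
|\Phi'''(a)|&=\Phi\,|Y'''+3Y'Y''+Y'^3|\le Cb^2/\lambda,\\
|\Phi^{(4)}(w)|&=\Phi\,|Y^{(4)}+4Y'Y'''+3Y''^2+6Y'^2Y''+Y'^4|\le C(b/\lambda)^2e^{C|z|}.
\end{align*}
Let $\Pi$ be the cubic Taylor polynomial of $\Phi$ at $a$. Then $\Phi\le\Pi+Cb^2z^4e^{C|z|}$ on $[\lambda/2,\infty)$, and by (A1) the remainder has expectation $O(b^2)$. Since $|\Pi|\le C(1+|z|^3)$,
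\[
\E\big[|\Pi(W)|;W<\lambda/2\big]\le C\lambda^{3/2}e^{-\lambda/10}\le C\lambda^{-2}\le Cb^2 .
\]
Finally, by (A1),
\begin{align*}
\E\,\Pi(W)&=\Phi(a)+\tfrac a2\Phi''(a)+\tfrac a6\Phi'''(a)
=1+Y(a)+\tfrac\lambda2\big(Y''(a)+Y'(a)^2\big)+O(b^2)\\
&=1+\frac{U+T^2-2V}{2\lambda}+O(b^2)=1+M+O(b^2).
\end{align*}
This completes the proof of \eqref{eq:pw2}.

\medskip\noindent\emph{Step 4: moments.} For $l\le r$ let $T_l=\sum_{j\le l}\bar y_j$. By definition $\UE^le^{uT_l}\le e^{l\kappa\psi(u)}$. Since $\mu\le\kappa$, this gives $\UE^lz^{y_1+\dots+y_l}\le e^{l\kappa(z-1)}$ for $z\ge1$. Hence
\begin{equation}\label{eq:point}
\UE^l\,\I(y_1+\dots+y_l=j)\le(el\kappa/j)^j,\qquad j\ge1,
\end{equation}
the bound being trivial for $j<l\kappa$. For $q\in\{1,2,4\}$ it follows that
\begin{equation}\label{eq:mom}
\UE^l|T_l|^q\le C(l\kappa)^{q/2}\ \text{ if }l\kappa\ge1,\qquad\UE^l|T_l|^q\le Cl\kappa\ \text{ if }l\kappa\le1 .
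\end{equation}
For the first bound take $u=\pm(l\kappa)^{-1/2}$, and for the second use \eqref{eq:point}.

\medskip\noindent\emph{Step 5: the main term.} Every admissible $\rho$ satisfies
\begin{equation}\label{eq:lin}
\int(1+u\bar y)\,d\rho\le1+C\kappa u^2,\qquad u\in\R .
\end{equation}
Indeed, if $|u|\le1$ and $\kappa u^2\le1$, use $1+u\bar y\le e^{u\bar y}$. Otherwise use $\int|\bar y|\,d\rho\le C(\kappa\wedge\sqrt\kappa)$, which is part of \eqref{eq:mom}.

Let $\phi(z)=\frac12+z+(\frac14+z^2)^{1/2}$. Then $\phi(0)=1$, $\phi(z)\ge\max\{\frac12,1+z\}$, $|\phi'|\le2$ and $\phi''\le2$. So $\phi(z+v\bar y)\le\phi(z)(1+u\bar y)+v^2\bar y^2$ with $u=v\phi'(z)/\phi(z)$. By \eqref{eq:mom} and \eqref{eq:lin},
\[
\UE\,\phi(z+v\bar y)\le\phi(z)+C\kappa v^2\qquad\text{for all }z,v\in\R.
\]
Now $M=\frac{r+1}{(r-1)\lambda}\sum_{l=2}^rT_{l-1}\bar y_l$. Applying the last inequality to $y_r,\dots,y_2$ in turn gives
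\[
\UE^r(1+M)_+\le\UE^r\phi(M)\le1+\frac{C\kappa}{\lambda^2}\sum_{l<r}\UE^lT_l^2\le1+C\varepsilon^2 .
\]

\medskip\noindent\emph{Step 6: the error terms.} It remains to show that $\UE^r\big(\Theta-(1+M)_+\big)_+\le C\varepsilon^2$. By \eqref{eq:point}, the last term of \eqref{eq:pw2} contributes at most $\sum_{j\ge2}Ce^{r(j-2)}(C\varepsilon)^j\le C\varepsilon^2$. For the other terms, put $D=\sum_j|\bar y_j|\le n+r\kappa$, so that $B\le2D^2+r\kappa$.

Suppose first that $r\kappa\le1$. If $n\le1$, then $|M|\le C\varepsilon$ by Step 1. So the error in \eqref{eq:pw1} is at most $C\varepsilon^2+C\,\I(n=1)\alpha/\lambda$, and by \eqref{eq:point} it contributes $O(\varepsilon^2+r\alpha^2)$. If $2\le n\le\lambda/2$, then $b\le5n^2/\lambda\le3n$. So the middle term of \eqref{eq:pw2} contributes at most
\[
\frac C{\lambda^2}\sum_{j\ge2}j^4e^{Cj}\Big(\frac{er\kappa}j\Big)^j\le C\Big(\frac{r\kappa}\lambda\Big)^2=C\varepsilon^2 .
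\]

Suppose now that $r\kappa>1$. Then $\lambda>2$ and $\alpha/\lambda=\kappa/\lambda^2\le b^2$. So the error in \eqref{eq:pw1}, like the middle term of \eqref{eq:pw2}, is at most $Cb^2e^{Cb}\,\I(D\le\lambda)$. By \eqref{eq:mom},
\[
\UE^rT^4\le C(r\kappa)^2,\qquad\UE^rU^2\le r\,\UE\bar y^4+r^2(\UE\bar y^2)^2\le C(r\kappa)^2 .
\]
Hence $\UE^rb^2\le C\varepsilon^2$. This handles the region $D<\sqrt\lambda$, where $b\le3$.

For $D\ge\sqrt\lambda$ we have $b^2e^{Cb}\le e^{C_1D^2/\lambda}$ with an absolute constant $C_1$. Let $z=2^j\sqrt\lambda\le\lambda$ with $j\in\N$, and take $u=5C_1z/\lambda+(r\kappa)^{-1/2}\le5C_1+1$. Then $\UE^re^{uD}\le2^re^{r\kappa\psi(u)}$ and $r\kappa\psi(u)\le C(1+\varepsilon z^2/\lambda)$. For small $\varepsilon$ we obtain
\[
\UE^r\big[e^{C_1D^2/\lambda}\,\I(z\le D<2z)\big]\le2^r\exp\big(4C_1z^2/\lambda-uz+r\kappa\psi(u)\big)\le C2^re^{-2^j/\sqrt\varepsilon}.
\]
The sum over $j$ is at most $C\alpha^{-1/2}e^{-1/\sqrt\varepsilon}\le C\varepsilon^2$, because $\alpha\le\varepsilon\le\alpha\log(1/\alpha)$.
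\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:replica}, second assertion]
Let $X\sim\pi(p)$, $\mu=\E X$, $\lambda_i=tp_i$ and $\kappa_i=\alpha\lambda_i\ge K_\pi(p)p_i$. By Lemma \ref{lem:laplace}, $\mu_i\le\kappa_i$ and $X$ satisfies the hypothesis of Lemma \ref{lem:tensor}. Let $W$ have law $\nu=\bigotimes_i\Poi(\lambda_i-\mu_i)$, and put
\[
\Lambda_r(w)=\frac{\nu(w)}{e^{-t}Z(p)p^wQ_r(w)} .
\]
By \eqref{eq:Qr},
\[
\Lambda_r(w)^r=\sum_{x^1,\dots,x^r}\ \prod_j\frac{\pi_{x^j}(p)\,\nu(w)}{e^{-t}g(w+x^j)p^{w+x^j}}\ \prod_i\Xi\big(w_i,(x_i^1,\dots,x_i^r)\big),
\]
and
\[
\frac{\nu(w)}{e^{-t}g(w+x)p^{w+x}}=\prod_ie^{\mu_i}\Big(1-\frac{\mu_i}{\lambda_i}\Big)^{w_i}\frac{(w_i+x_i)!}{w_i!\,\lambda_i^{x_i}} .
\]
Let $\Theta_i$ be the function of Lemma \ref{lem:onedim} for $(\lambda_i,\mu_i)$. Lemmas \ref{lem:tensor} and \ref{lem:onedim} give
\[
\E\Lambda_r(W)^r=\E\prod_i\Theta_i(X_i^1,\dots,X_i^r)\le(1+Cr^2\alpha^2)^{m+1}\le e^{r^2/100},
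\]
provided $c_0$ is small enough. Thus $\E\Lambda_r(W)\le e^{r/100}$. By Jensen's inequality,
\[
\gamma_{Q^*}(p)=\E\frac1{\max\{2\Lambda_4(W),\,e^{-(r_*-1)/40}\Lambda_{r_*}(W)\}}\ge\frac1{2e^{1/25}+1}\ge\frac14 .\qedhere
\]
\end{proof}

\subsection{The main theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $t=2^i$, the average $(Q^\circ+Q^*)/2$ is a packing of size $t$. By Propositions \ref{prop:plugin} and \ref{prop:replica}, its attempt succeeds with probability at least $1/8$ whenever
\[
t\ge t_0:=\min\big\{K_\pi(p)/\alpha,\ 2d\max_i(d_i/p_i)\big\}.
\]
We have $1\le t_0\le C\tau(p)$. Apply Lemma \ref{lem:schedule}, and then Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Let $q(s)_i\propto p_ie^{su_i}$. By Taylor's formula, the two divergences in \eqref{eq:KL} equal
\[
\int_0^1(1-s)\Var_{q(s)}(u\cdot X)\,ds\qquad\text{and}\qquad\int_0^1(1-s)\Var_{q(s)}(u_\xi)\,ds .
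\]
So $J_\pi(p)\le K_\pi(p)\le J^*$. The first claim follows from Proposition \ref{prop:lower} and Theorem \ref{thm:main}.

Let $L=\sup_{p,i}\partial_i\log Z(p)=\sup_{p,i}\mu_i/p_i$. Lemma \ref{lem:laplace} gives $L\le J^*$. Conversely, shift $u$ so that $p\cdot u=0$. Then $\Var(u\cdot X)\le d\sum_i\mu_iu_i^2\le dL\Var(u_\xi)$, so $J^*\le dL$. If every $p_i^d$ occurs, then $Z$ is positive on the closed simplex and $L<\infty$. Otherwise $Z$ vanishes at a vertex. Then $\log Z$ is unbounded on $\Delta^m$, and so $L=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
Theorem \ref{thm:main} gives the sufficiency and the upper bound. Conversely, take an interruptible enterprise for $f$ and an $n$ with $\PP_p(N\le n)>0$. Roll the die exactly $n$ times. Under $q$, the probability that $N\le n$, that the output is $j$ and that the counts are $s$ has the form $R_{j,s}q^s$. The pairs $(j,s)$ with $R_{j,s}>0$ are the states of a ladder $\pi$. By interruptibility, $f$ is an aggregation of $\pi$. Repeating the block until $N\le n$ samples $\pi$, so $K_\pi(p)\le n/\PP_p(N\le n)$. If $\E_p[N]<\infty$, the choice $n=\lfloor2\E_p[N]\rfloor$ gives $K_\pi(p)\le4\E_p[N]$. In particular $\opt^{\rm int}_f\ge1/4$.

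For the last claim we define an attempt of size $t$. Put $n=\lfloor t/(289m)\rfloor$ and $\mathcal G=\{q:\opt_f^{\rm int}(q)<n/2\}$. If $\mathcal G$ is empty, fail. Otherwise let $\delta=1/(12\sqrt n)$ and fix a finite $\delta$-net of $\mathcal G$ for $d_H$. For each point $q$ of the net, fix an interruptible enterprise with $\PP_q(N\le n)\ge1/2$. Compute the empirical distribution of $288mn$ rolls and find the nearest point $q$ of the net. Run the enterprise of $q$ on fresh rolls, and fail if it asks for more than $n$.

Let $p\in\mathcal G$. By (A3), $d_H(p,q)\le3\delta$ with probability at least $1/2$, and on that event the run succeeds with probability at least $1/4$. So Lemma \ref{lem:schedule} applies with $t_0=Cm\,\opt^{\rm int}_f(p)$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\zeta$ be uniform among the sign vectors with $\zeta_{2i+1}=-\zeta_{2i}$, and put $p_i^\zeta=(1+\delta\zeta_i)/h$. Then $G(p^\zeta)\le e^{-h\delta^2/2}$. Let $L$ be the density of the law of $n$ rolls, averaged over $\zeta$, with respect to their law under $\bar p$. With $\zeta'$ an independent copy of $\zeta$,
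\begin{equation}\label{eq:chi}
\E_{\bar p}L^2=\E\Big(1+\frac{\delta^2\,\zeta\cdot\zeta'}h\Big)^n\le\cosh(2n\delta^2/h)^{h/2}\le e^{n^2\delta^4/h}.
\end{equation}

(i) Under $\pi(\bar p)$ the exponent $X$ has mean $h\bar p$. The inequality between arithmetic and geometric means gives $\E e^{u\cdot X}\le(\sum_i\bar p_ie^{u_i})^h$. So $K_\pi(\bar p)\le h$ by \eqref{eq:KL}.

Take $\delta=2/\sqrt h$ and $n=\lfloor h^{3/2}/20\rfloor$. Then $\pi_\star(p^\zeta)<1/8$. By \eqref{eq:chi} and (A2), the two laws of $n$ rolls are at total variation distance less than $1/8$. Hence every enterprise has $\PP_{\bar p}(N\le n,\text{ output }\star)\le1/4$. But $\pi_\star(\bar p)=1/2$. So $\PP_{\bar p}(N>n)\ge1/4$, and $\E_{\bar p}[N]\ge h^{3/2}/80$.

(ii) Put $\vartheta=2\sqrt{\log h}$ and $\delta=10\vartheta/\sqrt h$, so that $\pi_\star(p^\zeta)\le1/4$. Given an enterprise, let $n=\lfloor4\max_\zeta\E_{p^\zeta}[N]\rfloor$, which we may assume finite. Consider the event that $N\le n$ and the output is not $\star$. It has probability at least $1/2$ under each $p^\zeta$, and at most $2/h$ under $\bar p$. By \eqref{eq:chi} and the Cauchy--Schwarz inequality, $1/4\le(2/h)e^{n^2\delta^4/h}$. Therefore
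\[
\max_\zeta\E_{p^\zeta}[N]\ge c\,h^{3/2}/\sqrt{\log h}.
\]

It remains to show that $\opt_\pi(p^\zeta)\le3h$ for each $\zeta$. Given that the output is not $\star$, it is distributed as the counts of $h$ fresh rolls. So it suffices to toss a $\pi_\star(p)$-coin, exactly for all $p$, at an expected cost of at most $2h$ under $p^\zeta$. As in \cite{NP}, we work conditionally on the counts, where nothing depends on $p$.

If $S$ is the vector of counts of $n\ge h^2$ rolls, then
\[
\hat G(S)=\frac{\prod_i(hS_i)}{n(n-1)\cdots(n-h+1)}
\]
has mean $G(p)$. By (A2),
\[
\hat G(S)\le2e^{-h\,\KL(\bar p\|S/n)}\le2e^{-z^2/2},\qquad z:=\sqrt h\,\zeta\cdot S/n .
\]
Thus a block of $h^2$ rolls yields a $G(p)/2$-coin. Let $J$ be geometric on $\{1,2,\dots\}$ with mean $h+1$. Then
\[
\pi_\star(p)=\frac h{h+1}\,\E\big[1-(1-G(p)/2)^J\big].
\]
Condition on $J$, and let $S$ be the counts of $J$ blocks together. Let $\beta(S)$ be $h/(h+1)$ times the conditional probability, given $S$, that some block yields heads. We must output heads with probability $\E_p\beta(S)$. If $J>h^2$, we do this directly.

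Let $J\le h^2=e^{\vartheta^2/2}$. Given $S$, each block yields heads with probability $\hat G(S)/2$. Hence
\[
\beta(S)\le\frac h{h+1}\min\{1,Je^{-z^2/2}\}\le\exp\big(-h^{-2}-(z-\vartheta)_+^2/2\big).
\]
From the first $h$ rolls form $z'=h^{-1/2}\sum_{l\le h}\zeta_{\xi_l}$ and $\omega=\exp(-(z'-2\vartheta)_+^2/4)$. Given $S$, the mean of $z'$ is $z$. By (A4), $\E[(z'-z-\vartheta)_+^2\mid S]\le2h^{-2}$. Since
\[
(z'-2\vartheta)_+^2\le2(z-\vartheta)_+^2+2(z'-z-\vartheta)_+^2,
\]
Jensen's inequality gives $\E[\omega\mid S]\ge\beta(S)$.

The coin is now tossed as follows. After $h$ rolls, output tails with probability $1-\omega$. Otherwise complete the $J$ blocks, and output heads with probability $\beta(S)/\E[\omega\mid S]$. For every $p$ the probability of heads is $\E_p\beta(S)$, as required.

Under $p^\zeta$ the mean of $z'$ is $10\vartheta$. By (A4), $\E\omega\le\PP(z'\le5\vartheta)+e^{-9\vartheta^2/4}\le2h^{-9}$. The expected cost is thus at most $h+2h^{-9}h^4+h^2\,\E[J;J>h^2]$, which is less than $2h$ for large $h$.
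\end{proof}

\end{document}
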